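\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\G}{\mathfrak{G}}

\begin{document}
\title[A linking theorem and White's conjecture]
{A linking theorem for matroid partitions and White's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
White conjectured that the toric ideal of a matroid is generated by
quadrics. We prove, for arbitrary matroids, that a multidegree of degree at
least three carries no minimal generator when its dense flats are spanned by
subsets of a single base. The proof rests on a strengthening of the matroid
partition theorem. We also show that the analogue of the conjecture for flag
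matroids fails in arbitrarily high degree. White's conjecture itself is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$ on $\{1,\dots,n\}$ and let $K$ be a field.
The \emph{toric ideal} $I_M$ is the kernel of the map that sends a variable
$y_B$, one for each base $B$, to $\prod_{e\in B}x_e\in K[x_1,\dots,x_n]$. The
following is the weakest of three conjectures in \cite{Wh}.

\begin{conjecture}\label{white}
For every matroid $M$, the ideal $I_M$ is generated by quadrics.
\end{conjecture}

Blasiak \cite{Bl} proved this for graphic matroids. It is also known for
strongly base orderable matroids \cite{LM} and paving matroids \cite{YY}.
Ercan \cite{Er} proves it for regular matroids, split matroids, and matroids
of rank or corank at most five. Two natural strengthenings are false.
Symmetric exchanges need not generate $I_M$ \cite{Lar}, and $I_M$ need not
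have a quadratic Gr\"obner basis \cite{BCLLM,DFMR}.

We do not prove or disprove Conjecture \ref{white}. Our main result is a
partial one, which treats one multidegree at a time. It assumes nothing about
representability or rank, and it applies already in degree three.

Suppose $u\in\mathbb N^n$ is a sum of the incidence vectors of $k$ bases. Let
$M_u$ be obtained from $M$ by replacing each element $e$ with $u_e$ parallel
copies. Its ground set is a disjoint union of $k$ bases. Call a flat $A$ of
$M_u$ \emph{heavy} if $M_u|A$ has $k-1$ disjoint bases.

\begin{theorem}\label{main}
Let $k\ge3$. Suppose that some base $Z$ of $M_u$ contains a base of every
heavy flat. Then $I_M$ has no minimal generator of multidegree $u$. The same
conclusion holds if the hypothesis is satisfied by $(M^*)_{k\mathbf 1-u}$.
\end{theorem}

The hypothesis holds, for example, when the heavy flats form a chain. It also
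permits exponentially many heavy flats. So in a counterexample to Conjecture
\ref{white}, both $M_u$ and $(M^*)_{k\mathbf 1-u}$ must have heavy flats that
no one base spans simultaneously. Theorem \ref{guide} below needs a weaker
hypothesis and bounds the number of moves.

A natural route to Conjecture \ref{white} passes through the two-base case of
the common basis conjecture of Laso\'n \cite{Las}. It asserts that if $F\cup
x$ and $F\cup y$ are both disjoint unions of two bases, then they have such
partitions with a base in common. This is false, already for binary matroids
of rank four \cite{Er}. Our main tool is a substitute that holds in all
matroids.

Let $M_1,\dots,M_m$ be matroids on $E$, with rank functions $\rho_i$ and ranks
$r_i$. Let $F\subseteq E$ have $r_1+\dots+r_m-1$ elements, and suppose that it
has a \emph{partition} $F=I_1\sqcup\dots\sqcup I_m$ with $I_i$ independent in
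$M_i$. Exactly one part fails to be a base. Call a hyperplane of $M_1$
\emph{available} if it is spanned by the first part of some partition of $F$.
Call $A\subseteq F$ \emph{tight} if $|A|=\sum_i\rho_i(A)$. There is a unique
maximal tight set, which we denote by $T$.

\begin{theorem}\label{link}
Let $X,Y\subseteq E$. If every available hyperplane contains $X$ or contains
$Y$, then $X$ and $Y$ are skew in $M_1/T$, that is,
\[
\rho_1(X\cup T)+\rho_1(Y\cup T)=\rho_1(X\cup Y\cup T)+\rho_1(T).
\]
\end{theorem}

For $X=Y=\{e\}$ this is the classical fact that an element not spanned by $T$
can be added to the first part of some partition. When $M_1$ is representable,
Theorem \ref{link} follows from that case by adjoining a vector in the
intersection of the spans of $X$ and $Y$ modulo $T$. No such element need
exist in a general matroid, and our proof does without it. The statement is in
the spirit of Tutte's linking theorem \cite[Section 8.5]{Ox}, which also
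preserves the connectivity between two sets while passing to a minor.

Blasiak \cite[Section 5]{Bl} asked whether White's conjecture extends to bases
drawn from several matroids. For unrelated matroids it does not: rank one
matroids on the edges of a cycle give an easy counterexample. The natural
candidate is a \emph{flag matroid}, a sequence $M_1,\dots,M_d$ in which each
matroid is a quotient of the one before. Let $I(M_1,\dots,M_d)$ be the kernel
of the map $y_{i,B}\mapsto t_i\prod_{e\in B}x_e$, where $B$ runs over the
bases of $M_i$. For a flag of subspaces this is, up to rescaling the
variables, the multihomogeneous ideal of a torus orbit closure in a flag
variety.

\begin{theorem}\label{flag}
For each $d\ge3$ there is a flag matroid $M_1,\dots,M_d$ on $2d$ elements such
that $I(M_1,\dots,M_d)$ has a minimal generator of degree $d$. Each $M_i$ is
graphic, and the flag is realized by nested subspaces over every field.
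\end{theorem}

Section 2 reduces Theorem \ref{main} to the connectivity of a graph. Section 3
proves Theorem \ref{link}, and Section 4 uses it to connect that graph.
Section 5 proves Theorem \ref{flag}. Section 6 describes what is missing for
the full conjecture.

\section{Reduction}

Let $N$ be a matroid whose ground set is a disjoint union of $k$ bases.
Following \cite{Bl}, let $\G_k(N)$ be the graph whose vertices are the
partitions of the ground set into $k$ bases, two of them being adjacent when
they share a base. The next proposition is the argument of
\cite[Proposition 2.1]{Bl}, applied to a single multidegree. Write
$\mathfrak m$ for the ideal generated by the variables $y_B$.

\begin{proposition}\label{reduction}
If $\G_k(M_u)$ is connected, then the part of $I_M$ of multidegree $u$ lies in
$\mathfrak m I_M$.
\end{proposition}

\begin{proof}
That part of $I_M$ is spanned by differences of two monomials of multidegree
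$u$. Forgetting the labels of parallel copies turns each vertex of $\G_k(M_u)$
into such a monomial, and every such monomial arises in this way. Adjacent
vertices give monomials with a common variable. Their difference is that
variable times an element of $I_M$. Now sum these differences along a path.
\end{proof}

Complementing bases gives an isomorphism from $I_M$ to $I_{M^*}$. In degree
$k$ it sends the multidegree $u$ to $k\mathbf 1-u$. So the second assertion of
Theorem \ref{main} follows from the first, and it remains to show that
$\G_k(M_u)$ is connected.

\section{Proof of the linking theorem}

We write $A+e$ and $A-e$ for adding and removing one element. In this section
$\cl$ denotes closure in $M_1$. We use the matroid union theorem
\cite[Section 11.3]{Ox}: if $N_1,\dots,N_m$ are matroids on $F$, then the
unions of an independent set from each $N_i$ are the independent sets of a
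matroid of rank
\begin{equation}\label{union}
\min_{A\subseteq F}\Bigl(|F\setminus A|+\sum_i\rho_{N_i}(A)\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{link}]
Since $F$ has a partition, every $A\subseteq F$ satisfies
\begin{equation}\label{sparse}
|A|\le\sum_i\rho_i(A).
\end{equation}
By \eqref{sparse} and submodularity, a union of tight sets is tight. This
justifies the definition of $T$. For any partition we have
$|T|=\sum_i|T\cap I_i|$ and $|T\cap I_i|\le\rho_i(T)$, so $T\cap I_i$ is a
base of $M_i|T$ for each $i$. In particular, every available hyperplane
contains $T$.

Call $W\subseteq F$ \emph{admissible} if it is contained in the first part of
some partition. We start from a whole first part and remove elements one at a
time, keeping $X$ and $Y$ skew in $M_1/(W\cup T)$. Statement (1) supplies the
element to remove, and statement (2) shows that skewness survives.

\medskip\noindent
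\textbf{(1)} \emph{If $W$ is admissible and $W\not\subseteq\cl(T)$, then there
are $c\in W$ and a partition of $F$ whose first part $I$ satisfies
$|I|=r_1-1$, $W-c\subseteq I$ and $c\notin\cl(I)$.}
\medskip

Let $N_1$ be the matroid on $F$ with rank function
$A\mapsto\rho_1(A\cup W)-|W|$. The elements of $W$ are loops of $N_1$. Let $N$
be the union of $N_1,M_2|F,\dots,M_m|F$. Because $W$ is admissible,
$F\setminus W$ is independent in $N$.

Suppose that $F\setminus W$ is a base of $N$. By \eqref{union}, some
$A\subseteq F$ satisfies
\[
|F|-|W|=|F\setminus A|+\rho_1(A\cup W)-|W|+\sum_{i\ge2}\rho_i(A),
\]
which simplifies to $|A|=\rho_1(A\cup W)+\sum_{i\ge2}\rho_i(A)$. Comparing
with \eqref{sparse}, we see that $\rho_1(A\cup W)=\rho_1(A)$ and that $A$ is
tight. Hence $W\subseteq\cl(A)\subseteq\cl(T)$, contrary to assumption.

So $(F\setminus W)+c$ is independent in $N$ for some $c\in W$. Write it as a
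disjoint union $L\sqcup J_2\sqcup\dots\sqcup J_m$, with $L$ independent in
$N_1$ and $J_i$ independent in $M_i$. This set has $\sum_ir_i-|W|$ elements,
while $|L|\le r_1-|W|$ and $|J_i|\le r_i$. All these bounds are therefore
attained. Thus $L$ is disjoint from $W$, the set $L\cup W$ is a base of $M_1$,
and each $J_i$ is a base of $M_i$. The partition with parts
$I=L\cup(W-c),J_2,\dots,J_m$ proves (1).

\medskip
For $S\subseteq E$ put
\[
\sigma(S)=\rho_1(X\cup S)+\rho_1(Y\cup S)-\rho_1(X\cup Y\cup S)-\rho_1(S).
\]
This is nonnegative by submodularity, and it depends only on $\cl(S)$. We must
show that $\sigma(T)=0$.

\medskip\noindent
\textbf{(2)} \emph{If $c\notin\cl(X\cup S)$ or $c\notin\cl(Y\cup S)$, then
$\sigma(S)\le\sigma(S+c)$.}
\medskip

By symmetry assume that $c\notin\cl(X\cup S)$. Adding $c$ raises the ranks of
$X\cup S$ and of $S$ by one each, and these two changes cancel in $\sigma$. By
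submodularity, it raises the rank of $Y\cup S$ at least as much as the rank of
$X\cup Y\cup S$. This proves (2).

\medskip\noindent
\textbf{(3)} \emph{We have $\sigma(T)=0$.}
\medskip

Let $W$ be the first part of any partition. It spans either $M_1$ or an
available hyperplane. In both cases it spans $X$ or $Y$, so
$\sigma(W\cup T)=0$.

Now let $W$ be any admissible set with $\sigma(W\cup T)=0$ and
$W\not\subseteq\cl(T)$. Take $c$ and $I$ from (1), and put $S=(W-c)\cup T$.
The hyperplane $\cl(I)$ is available. It therefore contains $S$ together with
one of $X$ and $Y$, and it does not contain $c$. By (2),
$\sigma(S)\le\sigma(W\cup T)=0$. Also $W-c\subseteq I$ is admissible, so we may
replace $W$ by $W-c$.

This process ends with a set $W\subseteq\cl(T)$, and then
$\sigma(T)=\sigma(W\cup T)=0$.
\end{proof}

\section{Connecting partitions into bases}

In this section $N$ is a matroid of rank $r$, with rank function $\rho$ and
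closure $\cl$. Its ground set $E$ is a disjoint union of $k\ge3$ bases. Call
$T\subseteq E$ \emph{packed} if it is a disjoint union of $k-1$ bases of
$N|T$. The closure of a packed set is a heavy flat.

An ordered base $(z_1,\dots,z_r)$ is a \emph{guide} if, for every $j$ and
every packed set $T\subseteq E\setminus\{z_1,\dots,z_j\}$,
\begin{equation}\label{guidecond}
z_j\in\cl(T\cup\{z_1,\dots,z_{j-1}\})\quad\Longrightarrow\quad z_j\in\cl(T).
\end{equation}

\begin{theorem}\label{guide}
If $N$ has a guide, then $\G_k(N)$ is connected and has diameter at most
$4r^2+1$.
\end{theorem}

\begin{proof}
Fix a vertex of $\G_k(N)$, one of its bases $B$, and an element $f\notin B$.
Let $C$ be the unique circuit in $B+f$, and put $F=E\setminus(B+f)$. The other
$k-1$ bases, with $f$ removed, form a partition of $F$. We may therefore apply
Theorem \ref{link} to $F$, with $m=k-1$ and every $M_i$ equal to $N$.

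Let $T$ be the maximal tight subset of $F$. As noted in Section 3, every part
of a partition meets $T$ in a base of $N|T$. So $T$ is packed. Removing $f$
from its base leaves a set that spans an available hyperplane. This hyperplane
contains $T$ and avoids $f$, so
\begin{equation}\label{fout}
f\notin\cl(T).
\end{equation}

Join two elements of $C$ if some available hyperplane avoids both. Let $X$ be
the component of $f$ in the resulting graph on $C$, and let $Y=C\setminus X$.

\medskip\noindent
\textbf{(1)} \emph{For each $e\in X$, there is a path of length at most $2r$
in $\G_k(N)$ from the given vertex to a vertex containing the base $B+f-e$.}
\medskip

Suppose that an available hyperplane avoids $a,b\in C$. Let it come from the
partition $F=I\sqcup J_2\sqcup\dots\sqcup J_{k-1}$. Then
\[
\{B+f-a,\ I+a,\ J_2,\dots,J_{k-1}\}\quad\text{and}\quad
\{B+f-b,\ I+b,\ J_2,\dots,J_{k-1}\}
\]
are vertices of $\G_k(N)$. Since $k\ge3$, they share the base $J_2$. The first
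of them is equal or adjacent to every vertex that contains $B+f-a$. So each
step of a path in $X$ costs at most two edges of $\G_k(N)$. A shortest path
from $f$ to $e$ has at most $|C|-1\le r$ steps. This proves (1).

\medskip\noindent
\textbf{(2)} \emph{We have $f\in\cl((X-f)\cup T)$.}
\medskip

No available hyperplane avoids both an element of $X$ and an element of $Y$.
So each of them contains $X$ or $Y$. Theorem \ref{link} gives the first
equality below, and the second holds because $C$ is a circuit:
\begin{align*}
\rho(X\cup T)+\rho(Y\cup T)-\rho(T)&=\rho(C\cup T)=\rho((C-f)\cup T)\\
&\le\rho((X-f)\cup T)+\rho(Y\cup T)-\rho(T).
\end{align*}
The inequality is submodularity. Hence
$\rho(X\cup T)\le\rho((X-f)\cup T)$, which is (2).

\medskip\noindent
\textbf{(3)} \emph{Let $(z_1,\dots,z_r)$ be a guide. Every vertex is within
distance $2r^2$ of a vertex containing the base $Z=\{z_1,\dots,z_r\}$.}
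\medskip

Suppose we have reached a vertex with a base $B$ that contains
$S=\{z_1,\dots,z_{j-1}\}$ but not $z_j$. Apply the construction above with
$f=z_j$. The packed set $T$ is disjoint from $B+f$, and hence from $S+z_j$.

If $X\subseteq S+z_j$, then (2) gives $z_j\in\cl(S\cup T)$. Condition
\eqref{guidecond} then gives $z_j\in\cl(T)$, contradicting \eqref{fout}. So
there is an element $e\in X\setminus(S+z_j)$. By (1), at most $2r$ edges take
us to a vertex with the base $B+z_j-e$, which contains $z_1,\dots,z_j$.
Repeating this at most $r$ times proves (3).

\medskip
Any two vertices containing $Z$ are equal or adjacent, so (3) gives the
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=M_u$ and order $Z$ arbitrarily. Let $T$ be packed. Then $\cl(T)$ is
heavy, so it is spanned by $Z\cap\cl(T)$. If $z_j\notin\cl(T)$, it follows that
\[
\cl(T\cup\{z_1,\dots,z_{j-1}\})\subseteq\cl(Z-z_j),
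\]
and the right side does not contain $z_j$. Thus $Z$ is a guide. Now apply
Theorem \ref{guide}, Proposition \ref{reduction}, and the remark on duality in
Section 2.
\end{proof}

\begin{remark}
Condition \eqref{guidecond} involves only packed sets that avoid
$z_1,\dots,z_j$. The early elements of a guide can therefore be used to break
up heavy flats that $Z$ does not span. Note also that $Z$ was not assumed to
belong to a partition into bases. That is part of the conclusion.
\end{remark}

\section{Flag matroids need generators of unbounded degree}

\begin{proof}[Proof of Theorem \ref{flag}]
Let $E$ consist of $d$ pairs $P_j=\{a_j,b_j\}$, for $j=0,\dots,d-1$, with
indices read modulo $d$. Identify $E$ with the standard basis of $K^E$ and
define subspaces
\begin{align*}
U_1&=\langle a_0-b_0+a_1-b_1\rangle,\\
U_i&=\langle a_0-b_0,\ P_1,\dots,P_{i-2},\ a_{i-1}-b_{i-1},\
      a_{i-1}+a_i-b_i\rangle\qquad(1<i<d),\\
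U_d&=\langle a_0-b_0,\ P_1,\dots,P_{d-2},\ a_{d-1}-b_{d-1},\
      a_{d-1}-a_0\rangle .
\end{align*}
Then $U_1\subset U_2\subset\dots\subset U_d$. Let $M_i$ be the matroid of the
images of $E$ in $K^E/U_i$. These matroids form a flag, and they have the
following descriptions.
\begin{itemize}
\item In $M_1$, the set $P_0\cup P_1$ is a circuit and all other elements are
coloops.
\item For $1<i<d$, one component of $M_i$ is the parallel pair $P_0$. Another
is $P_{i-1}\cup P_i$, a triangle whose side $P_{i-1}$ is doubled. The elements
of $P_1,\dots,P_{i-2}$ are loops, and those of $P_{i+1},\dots,P_{d-1}$ are
coloops.
\item In $M_d$, the set $P_{d-1}\cup P_0$ is a parallel class and all other
elements are loops.
\end{itemize}
Each of them is graphic. Put $B_1=E-a_1$, $B_d=\{a_{d-1}\}$, and
\[
B_i=\{a_0,a_{i-1},b_i\}\cup P_{i+1}\cup\dots\cup P_{d-1}\qquad(1<i<d).
\]
Let $B_i'=B_i-a_{i-1}+a_i$ for all $i$. Both $B_i$ and $B_i'$ are bases of
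$M_i$, and the two sequences have the same multiset union. Hence
\[
g=\prod_{i=1}^d y_{i,B_i}-\prod_{i=1}^d y_{i,B_i'}
\]
lies in $I=I(M_1,\dots,M_d)$.

For $D\subseteq E$ put $\nu(D)=\sum_j|D\cap P_j|\,\mathbf e_j\in\mathbb Z^d$.
The descriptions above show that every base $D$ of $M_i$ satisfies
\[
\nu(D)=\nu(B_i)+\varepsilon_i(D)(\mathbf e_i-\mathbf e_{i-1})
\quad\text{with }\varepsilon_i(D)\in\{0,1\}.
\]
A monomial with the multidegree of $g$ has the form $\prod_iy_{i,D_i}$, where
$\sum_i\varepsilon_i(D_i)(\mathbf e_i-\mathbf e_{i-1})=0$. This forces all the
$\varepsilon_i(D_i)$ to be equal. Call their common value the \emph{type} of
the monomial.

Two monomials of this multidegree that share a variable have the same type.
Consider the linear functional that adds the coefficients of the monomials of
type $0$. Since $I$ is spanned by binomials, this functional vanishes on the
part of $\mathfrak mI$ in this multidegree, where $\mathfrak m$ is now
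generated by the $y_{i,B}$. Its value on $g$ is $1$. So
$g\notin\mathfrak mI$.
\end{proof}

\section{Future work}

Statements (1) and (2) in the proof of Theorem \ref{guide} hold for every
matroid. The guide is used only to ensure that $f$ is not spanned by the tight
set $T$ together with the elements already placed. When it is so spanned, one
would like to shrink $T$ first, by exchanging elements of $T$ with elements of
$B$. We have not been able to do this without losing the progress already
made.

The simplest situation we cannot treat in general has $k=3$, with the elements
of multiplicity two forming a dependent set that does not span $M$. If that
set is independent, it extends to a base, which spans every heavy flat
generated by such elements. If it spans, the corresponding set in the dual
problem is independent. In between, both forms of Theorem \ref{main} fail to
apply, even when there are no other heavy flats.

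\medskip\noindent\textbf{Problem.}
Find a version of Theorem \ref{link} for sets $F$ that fall short of a union
of bases by two or more elements.
\medskip

Such a result would control simultaneous exchanges of several elements, which
the remaining case appears to need. Theorem \ref{flag} limits how a complete
proof could proceed. It cannot be an induction that only remembers that the
matroids attached to the different bases form a flag.

\begin{thebibliography}{DFMR}

\bibitem[BCLLM]{BCLLM} S. Backman, N. Cheung, M. Laso\'n, G. Liu and
M. Micha{\l}ek, \emph{The Gr\"obner version of White's conjecture is false},
arXiv:2606.13960.

\bibitem[Bl]{Bl} J. Blasiak, \emph{The toric ideal of a graphic matroid is
generated by quadrics}, Combinatorica \textbf{28} (2008), 283--297.

\bibitem[DFMR]{DFMR} J. A. De Loera, L. Ferroni, S. Morales and J. Rambau,
\emph{There are matroid toric ideals without quadratic Gr\"obner bases},
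arXiv:2606.11014.

\bibitem[Er]{Er} E. Ercan, \emph{White's conjecture, exchange defects and
sharp Gr\"obner bounds for matroids}, arXiv:2612.02473.

\bibitem[Lar]{Lar} M. Larson, \emph{Counterexamples to two conjectures about
matroids}, arXiv:2607.02208.

\bibitem[Las]{Las} M. Laso\'n, \emph{On the toric ideals of matroids of a
fixed rank}, arXiv:1601.08199.

\bibitem[LM]{LM} M. Laso\'n and M. Micha{\l}ek, \emph{On the toric ideal of a
matroid}, Adv. Math. \textbf{259} (2014), 1--12.

\bibitem[Ox]{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford
University Press, 2011.

\bibitem[Wh]{Wh} N. White, \emph{A unique exchange property for bases}, Linear
Algebra Appl. \textbf{31} (1980), 81--91.

\bibitem[YY]{YY} Yu and Yuen, \emph{White's conjecture for paving matroids},
arXiv:2510.04163.

\end{thebibliography}
\end{document}
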